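# A finiteness principle and a characterization of Dirichlet-to-Neumann mappings on bordered Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We characterize the Dirichlet-to-Neumann mappings of smooth anisotropic conductivities on oriented bordered surfaces of unknown topology. Let $\mathcal B$ be a compact family of such conductors and let $\Lambda$ be a linear boundary operator. If the values of $\Lambda$ on any four voltages are produced by some member of $\mathcal B$, then all its values are produced by one member of $\mathcal B$. The proof rests on a second result: on any bordered Riemann surface, the Dirichlet-to-Neumann mappings of $L^2$ potentials are characterized by size conditions on Faddeev type scattering data. These data are defined through a composition of two Cauchy–Pompeiu operators, and they satisfy an operator valued Davey–Stewartson system.

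## Introduction

The voltage $U$ in a conducting surface $X$ satisfies $d(\sigma\,{*dU})=0$. Electrical Impedance Tomography observes the Dirichlet-to-Neumann mapping
$$\Lambda:\ U|_{bX}\mapsto \sigma\,{*dU}|_{bX}.$$
One wants to know whether $\Lambda$ determines the conductor, how to compute the conductor, and which operators $\Lambda$ occur.

The first two questions are well understood for smooth coefficients. For plane domains, R. Novikov [N] and A. Nachman [Na] pass from $\Lambda$ to the boundary values of Faddeev solutions, then to scattering data, and then to $\sigma$. A. Bukhgeim [B] treated general potentials by means of quadratic phases. G. Henkin [He] constructed a Faddeev–Green function on affine algebraic curves by composing two Cauchy–Pompeiu operators, which led to the reconstruction of $\sigma$ on a given Riemann surface [HN2]. For uniqueness on a given surface see also [GT1], and for unknown surfaces see [LU], [HS], [CLT]. These results assume that $\Lambda$ comes from a conductor.

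Less is known about the third question. Scattering data in Euclidean space were characterized in [HN1]. For the disc there are the necessary conditions of [IM], and an approach through the Born approximation is discussed in [CMMS]. For surfaces of arbitrary genus there are the criteria of Henkin–Michel [HM] and Belishev–Korikov [BK], both for $\sigma\equiv1$. We know of no earlier criterion for variable conductivity in positive genus.

*Main result*

Let $\Gamma$ be a finite union of oriented circles. A *conductor* is a triple $\mathcal C=(X,J,\sigma)$, where $X$ is a compact connected oriented smooth surface with $bX=\Gamma$, $J$ is a smooth complex structure inducing the orientation, and $\sigma>0$ is smooth on $X$. Every smooth symmetric positive conductivity tensor has the form $\sigma *_J$, so anisotropic conductivities are included.

A family of conductors is *compact* if it is a finite union of families, each of which lives on one surface $X$ and is compact for $C^\infty$ convergence of $(J,\sigma)$.

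**Theorem 1.** *Let $\mathcal B$ be a compact family of conductors, and let $\Lambda$ be a linear mapping from real smooth functions to real 1-forms on $\Gamma$. Suppose that for any $u_1,u_2,u_3,u_4\in C^\infty(\Gamma,\mathbb R)$ there is $\mathcal C\in\mathcal B$ with*
$$\Lambda u_k=\Lambda_{\mathcal C}u_k,\qquad k=1,2,3,4.$$
*Then $\Lambda=\Lambda_{\mathcal C}$ for some $\mathcal C\in\mathcal B$.*

Thus a linear operator comes from a smooth conductor if and only if its values, taken four at a time, can be produced within a compact family. The conductivity, the complex structure and the genus may all change with the quadruple.

Equivalently, if $\Lambda$ comes from no member of $\mathcal B$, then four voltages exclude all members at once. Compactness alone would give finitely many voltages, with no bound on their number. The name "finiteness principle" is borrowed from Whitney's extension problem [Fe]. We do not know whether four is the least possible number.

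*Further results*

Theorem 2, stated in §1, gives necessary and sufficient conditions for an operator on the boundary of a given Riemann surface to come from a potential $q\in L^2$. It also recovers $q$ by the scheme
$$\Lambda\ \to\ \text{scattering data at one time } t\ \to\ \text{Davey–Stewartson flow to } t=0\ \to\ q .$$
The genus is handled by using a holomorphic function without critical points as a coordinate. The scattering data then become operator valued, and no algebraic embedding or auxiliary divisor is needed.

In §4 we deduce that on a given surface one complex voltage at a time is enough. In §5 two more real voltages are used to fix the surface.

## §1. A Faddeev type Green operator and scattering data on a bordered Riemann surface

Let $X$ be a compact connected bordered Riemann surface with smooth boundary. Place it in an open Riemann surface $V$ so that $V\setminus X$ has no relatively compact component. By [GN] there is $z\in\mathcal O(V)$ with $dz\ne0$ everywhere. By [Fo, Theorem 2.1] one can also require $z$ to vanish on a prescribed finite set.

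*Notation*

In §§1–4 the operators $\partial,\bar\partial,\nabla$ and the area element refer to the local coordinate $z$. Pairings are bilinear, and $\top$ denotes transposition. We identify $H^1(X)'$ with the distributions of class $H^{-1}$ on $V$ that are supported in $X$.

Fix a smoothly bounded domain $Y$ with $X\subset Y\Subset V$, and $\rho\in C_c^\infty(Y)$ equal to 1 near $X$. Fix a compact smoothly bounded domain $K\subset Y$ whose interior contains $\operatorname{supp}\rho$. Let $\mathcal H$ be the space of holomorphic $L^2$ functions on $Y$, and put $\|F\|_*=\|F\|_{C^2(K)}$.

The first Cousin problem on the Stein surface $V\times V$ gives a kernel $C(x,y)$, holomorphic off the diagonal, with principal part $1/(z(x)-z(y))$ along it. The Cauchy–Pompeiu operator
$$R\varphi(x)=\frac1\pi\int C(x,y)\varphi(y)$$
gains one derivative in Sobolev spaces, and $\bar\partial R\varphi=R\bar\partial\varphi=\varphi$ for compactly supported $\varphi$. The same holds for $-R^\top$. Put $\bar R\varphi=\overline{R\bar\varphi}$.

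For $0<t\le1$ and $w\in\mathbb C$ put
$$Z=z-w,\qquad f=Z^2/t,\qquad \varepsilon=t/(1+|w|),$$
$$R_f=e^{-f}Re^f,\qquad \bar R_f=e^{-\bar f}\bar Re^{\bar f},\qquad g_f=R_f\,\rho\,\bar R_f .$$
Then $\partial\bar\partial g_f\varphi=\varphi$ near $X$. This is the construction of [He], with the phase of [B] and a cutoff as in [AFR].

Let $q\in L^2(X)$ be complex valued. We say that $\psi\in H^1(X)$ *realizes* the pair $(u,j)$ for $q$ if $\psi|_{bX}=u$ and
$$\langle j,u'\rangle=\int_X(\nabla\psi\cdot\nabla u'+4q\psi u')\qquad\text{for all }u'\in H^1(X).$$
If the Dirichlet problem for $\partial\bar\partial\psi=q\psi$ is uniquely solvable, this defines $\Lambda_qu=j$.

For a bounded operator $\Lambda:H^{1/2}(bX)\to H^{-1/2}(bX)$, define $N_\Lambda:H^1(X)\to H^1(X)'$ by
$$\langle N_\Lambda u,u'\rangle=\tfrac14\langle(\Lambda-\Lambda_0)u,u'\rangle .$$
Let $h\in H^1(X)$ be harmonic. Then $\psi$ realizes $(h,\Lambda h)$ for $q$ if and only if
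$$\psi-h\in H_0^1(X)\quad\text{and}\quad\partial\bar\partial(\psi-h)=q\psi-N_\Lambda h\ \text{ on }V,\tag{1.1}$$
where $\psi-h$ is extended by zero.

*Definition*

Let $N:H^1(X)\to H^1(X)'$ be bounded, for example $N=q$ or $N=N_\Lambda$. Let $\mathcal S\subset L^2(Y)^2$ be the closed space of solutions of
$$\bar\partial u=\rho v,\qquad\partial v=Nu .$$
It does not depend on $f$. Define
$$I_f(u,v)=\big(e^fu-R(e^f\rho v),\ e^{\bar f}v-\bar R(e^{\bar f}Nu)\big)\in\mathcal H\oplus\bar{\mathcal H},$$
$$O_f(u,v)=\tfrac1\pi\big(e^f\rho v,\ e^{\bar f}Nu\big)\in\mathcal H'\oplus\bar{\mathcal H}' .$$
The equation $I_f(u,v)=(F,G)$ is equivalent to $v=e^{-\bar f}G+\bar R_fNu$ together with
$$u-g_fNu=u_0,\qquad u_0=e^{-f}F+R_f(\rho e^{-\bar f}G).\tag{1.2}$$
The function $u_0$ is harmonic near $X$. For $N=N_\Lambda$, (1.2) reduces to an integral equation on $bX$ of the type introduced in [N].

If $1-g_fN$ is invertible on $H^1(X)$, then $I_f$ is invertible, and we define the *scattering data*
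$$s(t,w)=\frac2t\,O_fI_f^{-1}=\begin{pmatrix}a&b\\ c&\tilde a\end{pmatrix}.$$
We write $b[F,G]=\langle bG,F\rangle$ and $c[F,G]=\langle cF,G\rangle$. The entry $b$ for $N=0$ is denoted by $b^0$.

The symbol $|\cdot|$ denotes the Hilbert–Schmidt norm. For an orthonormal basis $\{e_i\}$ of $\mathcal H$ we have $\sum\|e_i\|_*^2<\infty$, by Cauchy's inequalities and local boundedness of the Bergman kernel. Hence $s$ is a smooth function of $(t,w)$ with Hilbert–Schmidt values. For the same reason, a bilinear form bounded by $\eta\|F\|_*\|G\|_*$ has norm at most $\mathrm{const}\cdot\eta$.

Finally, put $Y_w=Y\cap z^{-1}(w)$. The number of points of $Y_w$ is bounded. For $\varphi$ supported in $K$, define the form
$$[\varphi](w):\ (F,G)\mapsto\sum_{x\in Y_w}\varphi(x)F(x)G(x).$$
Then $\|[\varphi]\|_{L^2(\mathbb C)}\le\mathrm{const}\,\|\varphi\|_{L^2}$. The kernel $\gamma(x,y)=(z(x)-z(y))C(x,y)$ is holomorphic on $V\times V$. On $Y_w\times Y_w$ it is the identity matrix.

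**Theorem 2.** *A bounded operator $\Lambda:H^{1/2}(bX)\to H^{-1/2}(bX)$ equals $\Lambda_q$ for some $q\in L^2(X)$ if and only if the following conditions hold for $N=N_\Lambda$ and some $t_0>0$.*

*(S1) The operator $1-g_fN$ is invertible for $0<t\le t_0$ and $w\in\mathbb C$, and $t|s(t,w)|\to0$ as $\varepsilon\to0$.*

*(S2) The entries $b$ and $c$ belong to $L^4((0,t_0)\times\mathbb C)\cap L^\infty((0,t_0);L^2(\mathbb C))$.*

*(S3) As $t\to0$ one has $\|b-b^0\|_{L^2(\mathbb C)}\to0$ and*
$$\limsup\|c[F,G]\|_{L^2(\mathbb C)}\le\mathrm{const}\cdot\sup_X|FG|\qquad\text{for all }F\in\mathcal H,\ G\in\bar{\mathcal H}.$$

*In this case $c(t,\cdot)\to[q]$ in $L^2(\mathbb C)$, so that*
$$q(x)=c(0,z(x))[\gamma(\cdot,x),1]\quad\text{for almost all }x\in X.\tag{1.3}$$
*Moreover, the pair $(b,c)$ at any one time $t\le t_0$ determines $q$.*

The proof is given in §4. We first compare $N_\Lambda$ with a true potential.

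**Lemma 1.1.** *For $\ell\in H^1(X)'$ the following are equivalent:*

*i) $\ell$ annihilates all functions $u_0$ in (1.2);*

*ii) $\langle\ell,e^{\bar f}G\rangle=\langle\rho\bar R_f\ell,e^fF\rangle=0$ for all $F\in\mathcal H$, $G\in\bar{\mathcal H}$;*

*iii) $\ell=\partial\bar\partial\phi$ on $V$ for some $\phi\in H^1_0(X)$.*

*In this case $g_f\ell=\phi$, and $\ell$ annihilates every harmonic function in $H^1(X)$.*

*Proof:* Suppose that a distribution $\varphi$ supported in $X$ annihilates $\mathcal O(V)$. By Runge's theorem it annihilates every function holomorphic near $X$. Hence $R_f\varphi$ and $R_f^\top\varphi$ are supported in $X$. The conjugate statement also holds.

Under i), this remark shows first that $R_f^\top\ell$ is supported in $X$, and then that $\phi=\bar R_f^\top R_f^\top\ell$ is. Under ii), it shows the same for $\bar R_f\ell$ and then for $\phi=R_f\bar R_f\ell$. In both cases $\phi\in H^1$ and $\partial\bar\partial\phi=\ell$.

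Under iii) we have $\bar R_f\ell=\bar\partial\phi$ and $g_f\ell=\phi$. The remaining statements follow by integration by parts. Lemma 1.1 is proved.

**Proposition 1.** *Let $q\in L^2(X)$.*

*i) Suppose that $h$ is harmonic and $\psi$ realizes $(h,\Lambda h)$ for $q$. Then*
$$h-g_fN_\Lambda h=\psi-g_fq\psi\quad\text{on }X.$$
*If this function is the $u_0$ of (1.2), then the corresponding solutions for $N=N_\Lambda$ and $N=q$ have the same image under $O_f$.*

*ii) Suppose that for one value of $(t,w)$ the scattering data of $N_\Lambda$ and of $q$ are defined and equal. Then $\Lambda_q$ is defined and $\Lambda=\Lambda_q$.*

*Proof:* i) Apply Lemma 1.1 to $\ell=q\psi-N_\Lambda h$, using (1.1).

ii) Let $h$ and $\psi$ solve (1.2) for $N_\Lambda$ and $q$, with the same $(F,G)$. The function $h$ is harmonic in the interior of $X$. Equality of the data means that $\ell=q\psi-N_\Lambda h$ satisfies condition ii) of Lemma 1.1. Therefore $\psi-h=g_f\ell=\phi$, and (1.1) holds.

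By Lemma 1.1 and the Hahn–Banach theorem, the functions $u_0$ are dense among the harmonic functions in $H^1(X)$. So (1.1) holds for every harmonic right-hand side $u_0$. Every harmonic $h$ arises in this way, from $u_0=h-g_fN_\Lambda h$. Thus every pair $(u,\Lambda u)$ is realized for $q$.

It remains to check uniqueness for the Dirichlet problem. Let $\psi_0\in H_0^1(X)$ solve $\partial\bar\partial\psi_0=q\psi_0$. Since there are solutions with every boundary value, Green's formula shows that $\psi_0$ realizes $(0,0)$. By i), $\psi_0=g_fq\psi_0$, so $\psi_0=0$. Proposition 1 is proved.

## §2. Estimates for the scattering data of a potential

Put $\chi=e^{f-\bar f}$, so that $|\chi|=1$. The following lemma is a variant of estimates in [B] and [GT2].

**Lemma 2.1.** *Let $\varphi\in W^{1,4}(V)$ be supported in $K$, and let $T$ be one of $R,R^\top,\bar R,\bar R^\top$. Then*
$$\Big|\int\chi^{\pm1}\varphi\Big|+\|T(\chi^{\pm1}\varphi)\|_{L^2(K)}\le\mathrm{const}\cdot\varepsilon^{4/5}\|\varphi\|_{W^{1,4}}.$$

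*Proof:* We treat $\chi$ and $T=R$; the other cases differ by signs and conjugation. Normalize $\|\varphi\|_{W^{1,4}}=1$. Let $\kappa=\kappa_0(Z/\sqrt t)$, where $\kappa_0\in C_c^\infty(\mathbb C)$ equals 1 near 0. Then
$$\chi\varphi=\bar\partial(\chi\eta)+\chi(\kappa\varphi-\bar\partial\eta),\qquad\eta=-\frac{t(1-\kappa)\varphi}{2\bar Z}.$$
The function $\varphi$ is bounded, so with $r=|Z|+\sqrt t$ we have
$$|\eta|\le\mathrm{const}\cdot\frac tr,\qquad|\kappa\varphi-\bar\partial\eta|\le\mathrm{const}\cdot\Big(\frac t{r^2}+\frac{t|\nabla\varphi|}r\Big).$$
Hence $\|\eta\|_{L^2}$ and $\|\kappa\varphi-\bar\partial\eta\|_{L^{5/4}}$ are $O(t^{4/5})$ for bounded $w$, and $O(t/|w|)$ for large $w$. It remains to use $R\bar\partial(\chi\eta)=\chi\eta$ and the boundedness of $R:L^{5/4}(K)\to L^2(K)$. Lemma 2.1 is proved.

Put $D=\partial/\partial w$ and $L=\frac14(D^2-\bar D^2)$. The group $e^{tL}$ is unitary on $L^2(\mathbb C)$, and for $t\neq0$ it is convolution with
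$$\frac2{\pi|t|}\,e^{(\bar w^2-w^2)/t}.\tag{2.1}$$
The relation between this group and Bukhgeim's method was pointed out in [AFR].

**Proposition 2.** *i) Let $q$ range over a relatively compact subset of $L^2(X)$. Then (S1) holds for $N=q$, with a common $t_0$ and uniformly in $q$.*

*ii) Let $q$ range over a bounded set of $C^2$ functions on $V$ supported in $X$. Then, uniformly in $q$,*
$$|b-[\rho]|+|c-[q]|\le\mathrm{const}\cdot t^{1/4}(1+|w|)^{-3/2}.\tag{2.2}$$

*The estimates in i) and ii) hold also for the bilinear forms, relative to the norms $\|\cdot\|_*$.*

*Proof:* Take $F,G$ and test functions $F_1\in\mathcal H$, $G_1\in\bar{\mathcal H}$, all with $\|\cdot\|_*\le1$. For $\mu=e^fu$ and $P\mu=\bar R(q\bar\chi\mu)$, equation (1.2) becomes
$$\mu=F+R(\rho\chi G)+R(\rho\chi P\mu).\tag{2.3}$$
The two components of $\pi O_f(u,v)$, applied to the test functions, are
$$\int\rho\chi(G+P\mu)F_1\qquad\text{and}\qquad\int q\bar\chi\mu G_1 .\tag{2.4}$$

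i) The norm of $P:W^{1,4}(K)\to L^8(K)$ is at most $\mathrm{const}\,\|q\|_{L^2}$. For $q$ as in ii), Lemma 2.1 shows that its norm into $L^2(K)$ is $O(\varepsilon^{4/5})$. By interpolation and approximation of $q$, its norm into $L^4(K)$ tends to zero with $\varepsilon$, uniformly on compact subsets of $L^2(X)$.

The operator $R:L^4(K)\to W^{1,4}(K)$ is bounded. So for small $t$ equation (2.3) has a unique solution, and this solution is bounded in $W^{1,4}(K)$. The operator $g_fq$ is compact on $H^1(X)$ and takes values in $W^{1,4}(K)$. Hence $1-g_fq$ is invertible.

The first integral in (2.4) tends to zero by Lemma 2.1 and the estimate of $P$. The second tends to zero by Lemma 2.1 and approximation of $q$.

ii) If $G=0$, the second integral in (2.4) differs from $\int\bar\chi qFG_1$ by
$$\int R^\top(q\bar\chi G_1)\,\rho\chi\,P\mu=O(\varepsilon^{8/5}).$$
If $F=0$, then $\|\mu\|_{L^2(K)}=O(\varepsilon^{4/5})$ by (2.3). The first integral then differs from $\int\chi\rho GF_1$ by
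$$\int\bar R^\top(\rho\chi F_1)\,q\bar\chi\,\mu=O(\varepsilon^{8/5}).$$
By (2.1) it follows that $c-e^{tL}[q]$ and $b-e^{-tL}[\rho]$ are $O(t^{3/5}(1+|w|)^{-8/5})$.

Applied to the test functions, $[q]$ and $[\rho]$ give functions $\phi$ that are bounded in $C^2(\mathbb C)$ and supported in $z(K)$. For these,
$$|e^{\pm tL}\phi-\phi|\le\mathrm{const}\cdot t^{1/4}\int|\xi|^{1/2}|\hat\phi(\xi)|\le\mathrm{const}\cdot t^{1/4}.$$
For large $w$, two integrations by parts in (2.1) give $e^{\pm tL}\phi=O(t|w|^{-2})$. This proves (2.2). Proposition 2 is proved.

## §3. A Davey–Stewartson type system for the scattering data

The identities of this section do not require $N$ to come from a potential. They are Riccati equations of the kind familiar from flows on the Sato–Segal–Wilson Grassmannian [SW]. For the classical relation between the $\bar\partial$-method and the scalar Davey–Stewartson system, see [BC].

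We regard $\gamma$ as the bounded operator $\mathcal H'\to\mathcal H$ given by $(\gamma\ell)(x)=\langle\ell,\gamma(x,\cdot)\rangle$, and $\bar\gamma$ as its conjugate. The Beurling transforms $\Pi=D\bar D^{-1}$ and $\bar\Pi=\bar DD^{-1}$ are isometries of $L^2(\mathbb C)$.

**Proposition 3.** *If $N$ satisfies (S1) and (S2), then*
$$\begin{aligned}\partial_tb&=-Lb+\tfrac12\big(\Pi(b\bar\gamma c)\,\gamma b-b\bar\gamma\,\bar\Pi(c\gamma b)\big),\\ \partial_tc&=Lc+\tfrac12\big(\bar\Pi(c\gamma b)\,\bar\gamma c-c\gamma\,\Pi(b\bar\gamma c)\big).\end{aligned}\tag{3.1}$$
*The entries $a$ and $\tilde a$ are determined by $b$ and $c$.*

*Proof:* For $k\in\mathcal O(V)$ the commutator $[k,R]$ has kernel $\gamma_k/\pi$, where
$$\gamma_k(x,y)=(k(x)-k(y))C(x,y)$$
is holomorphic. As operators, $\gamma_Z=\gamma$ and $\gamma_{Z^2}=Z\gamma+\gamma Z^\top$. For antiholomorphic $k$ define $\bar\gamma_k$ in the same way from $\bar C$.

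Let $\delta$ be one of $D,\bar D,\partial_t$. Put $m=\operatorname{diag}(\delta f,\delta\bar f)$ and $\Theta=\operatorname{diag}(\gamma_{\delta f},\bar\gamma_{\delta\bar f})$. On the fixed space $\mathcal S$ we have
$$\delta I_f=mI_f+\Theta O_f,\qquad\delta O_f=m^\top O_f .$$
Hence $S=O_fI_f^{-1}=ts/2$ satisfies
$$\delta S=m^\top S-Sm-S\Theta S .\tag{3.2}$$

For $\delta=D$ this reads
$$\begin{aligned}Da&=-\tfrac2t(Z^\top a-aZ)+a\gamma a,&\qquad Db&=-\tfrac2tZ^\top b+a\gamma b,\\ Dc&=\tfrac2t\,cZ+c\gamma a,&D\tilde a&=c\gamma b.\end{aligned}\tag{3.3}$$
For $\delta=\bar D$ we get the same equations after the interchange
$$D\leftrightarrow\bar D,\quad Z\leftrightarrow\bar Z,\quad\gamma\leftrightarrow\bar\gamma,\quad a\leftrightarrow\tilde a,\quad b\leftrightarrow c.\tag{3.4}$$
For $\delta=\partial_t$ we get
$$\partial_tb=-\frac bt-\frac{(Z^\top)^2b-b\bar Z^2}{t^2}+\frac{a\gamma_{Z^2}b+b\bar\gamma_{\bar Z^2}\tilde a}{2t}.$$

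Differentiate the equations for $Db$ and $\bar Db$ once more, and substitute the equations for $Da$ and $\bar D\tilde a$. This gives
$$D^2b=\frac2tb+\frac4{t^2}(Z^\top)^2b-\frac2t\,a\gamma_{Z^2}b+2(Da)\gamma b,$$
$$\bar D^2b=-\frac2tb+\frac4{t^2}b\bar Z^2+\frac2t\,b\bar\gamma_{\bar Z^2}\tilde a+2b\bar\gamma\,\bar D\tilde a .$$
Consequently
$$\partial_tb=-Lb+\tfrac12\big((Da)\gamma b-b\bar\gamma\,\bar D\tilde a\big).$$

Now $\bar Da=b\bar\gamma c$ and $D\tilde a=c\gamma b$, and by (S1) both $a$ and $\tilde a$ vanish as $w\to\infty$. By Liouville's theorem they are determined by $b$ and $c$. By (S2), for almost every $t$ the right-hand sides lie in $L^1\cap L^2$, and then $a$ and $\tilde a$ are their Cauchy transforms. Thus $Da=\Pi(b\bar\gamma c)$ and $\bar D\tilde a=\bar\Pi(c\gamma b)$.

This proves the first equation in (3.1). The second follows by (3.4). Proposition 3 is proved.

The next lemma is the local $L^2$ theory of [GS], for functions with values in a Hilbert space. Put
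$$E_T=C([0,T];L^2(\mathbb C))\cap L^4((0,T)\times\mathbb C).$$

**Lemma 3.1.** *i) A solution $\beta=(b,c)$ of (3.1) in the class (S2) belongs to $E_{t_0}$.*

*ii) Two solutions in $E_T$ that agree at one time in $[0,T]$ are equal.*

*iii) Every $\beta_0\in L^2$ has a neighborhood such that, for some $T>0$, all initial data in it give solutions in $E_T$. These solutions depend continuously on the data.*

*Proof:* Write (3.1) as $\partial_t\beta=\mathbf L\beta+\mathcal N(\beta)$, with $\mathbf L=\operatorname{diag}(-L,L)$. The bound $2/(\pi|t|)$ for the kernel (2.1) gives the Strichartz inequality [KT]
$$\|\beta\|_{L^\infty L^2}+\|\beta\|_{L^4}\le\mathrm{const}\,\big(\|\beta(t_1)\|_{L^2}+\|\partial_t\beta-\mathbf L\beta\|_{L^{4/3}}\big)$$
on any interval containing $t_1$, together with continuity in $L^2$. It holds for Hilbert space valued functions as well. Hölder's inequality gives
$$\|\mathcal N(\beta)-\mathcal N(\beta')\|_{L^{4/3}}\le\mathrm{const}\,\big(\|\beta\|_{L^4}^2+\|\beta'\|_{L^4}^2\big)\|\beta-\beta'\|_{L^4}.$$

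For i), subtract the Duhamel integral of $\mathcal N(\beta)$ from $\beta$. The difference solves the free equation and is bounded in $L^2$, so it has the form $e^{t\mathbf L}\beta_0$.

For ii), divide $[0,T]$ into intervals on which both $L^4$ norms are small, and apply the two inequalities.

For iii), choose $T$ so that $e^{t\mathbf L}\beta_0$ is small in $L^4((0,T)\times\mathbb C)$, and apply the contraction principle in a small ball of that space. Lemma 3.1 is proved.

## §4. Characterization of Dirichlet-to-Neumann mappings on a given surface

*Proof of Theorem 2:*

*Necessity.* Let $q\in L^2(X)$, and choose smooth $q_n$ supported in $X$ with $q_n\to q$ in $L^2$. By Proposition 2, condition (S1) holds for $q$ and for all $q_n$ with a common $t_0$. The data of $q_n$ converge pointwise to those of $q$.

By (2.2) and Proposition 3, the pair $(b_n,c_n)$ solves (3.1) with initial value $([\rho],[q_n])$. After decreasing $t_0$, Lemma 3.1 shows that these pairs converge in $E_{t_0}$. So the data of $q$ belong to $E_{t_0}$ and have initial value $([\rho],[q])$. Since also $b^0\to[\rho]$, they satisfy (S2) and (S3).

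Now let $\Lambda=\Lambda_q$. Then $\langle N_\Lambda u,u'\rangle=\int q\psi h'$, where $\psi$ is the solution with boundary value $u$ and $h'$ is the harmonic extension of $u'$. So $N_\Lambda$ is compact. By Proposition 1 i), the operator $1-g_fN_\Lambda$ is injective, hence invertible, and $N_\Lambda$ has the same data as $q$.

*Sufficiency.* Let $N_\Lambda$ satisfy (S1)–(S3). By Proposition 3 and Lemma 3.1, the pair $(b,c)$ has an $L^2$ limit $(b_0,c_0)$ at $t=0$. By (S3), $b_0=[\rho]$ and
$$\|c_0[F,G]\|_{L^2(\mathbb C)}\le\mathrm{const}\cdot\sup_X|FG|.\tag{4.1}$$
We show in three steps that $c_0=[q]$ for some $q\in L^2(X)$.

1. By (3.3) and (3.4),
$$cZ=\tfrac t2(Dc-c\gamma a),\qquad\bar Z^\top c=\tfrac t2(\tilde a\bar\gamma c-\bar Dc).$$
By (S1) and (S2), both expressions tend to zero as distributions in $w$ when $t\to0$. So $c_0Z=0$ and $\bar Z^\top c_0=0$ for almost every $w$. If $w\notin z(bY)$, every function in $\mathcal H$ that vanishes on $Y_w$ lies in $Z\mathcal H$. Therefore, for almost every $w$,
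$$c_0(w)[F,G]=\sum_{x,y\in Y_w}Q(x,y)F(x)G(y),\qquad Q(x,y)=c_0(w)\big[\gamma(\cdot,x),\overline{\gamma(\cdot,y)}\big].$$

2. Let $k$ run through a countable dense subset of $\mathcal O(V)$. Apply (4.1) to $F=e^{\lambda k}$ and $G=e^{-\bar\lambda\bar k}$, for which $|FG|=1$. Integrate the square against $(1+|\lambda|)^{-3}$. For almost every $w$ and all these $k$, it follows that
$$\lambda\mapsto\sum_{x,y\in Y_w}Q(x,y)\,e^{\lambda k(x)-\overline{\lambda k(y)}}$$
is a tempered distribution on $\mathbb C$. Choose $k$ injective on $Y_w$. Each term of the sum can then be isolated by a differential operator with constant coefficients, so each term is tempered. For $x\ne y$ the exponential is not tempered. Hence $Q(x,y)=0$ for $x\neq y$.

3. If $\sup_X|k|<1$, then (4.1) gives $\sum_n\|c_0[k^n,1]\|_{L^2}^2<\infty$. So, for almost every $w$,
$$\sum_{x\in Y_w}Q(x,x)k(x)^n\to0\qquad(n\to\infty).$$
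Let $x\in Y_w\setminus X$. By Runge's theorem we can take such a $k$ in our countable set with $|k(x)|>1$ and with $k$ injective on $Y_w$. Inverting a Vandermonde matrix gives $Q(x,x)k(x)^n\to0$. Hence $Q(x,x)=0$.

Put $q(x)=Q(x,x)$. Then $|q|\le\mathrm{const}\,|c_0\circ z|$, so $q\in L^2(X)$ and $c_0=[q]$.

By the first part of the proof, the data of $N=q$ solve (3.1) with the same initial value as those of $N_\Lambda$. By Lemma 3.1 ii) and Proposition 3, all four entries of the two sets of data coincide for small $t$. Proposition 1 ii) gives $\Lambda=\Lambda_q$.

Formula (1.3) follows from $c_0=[q]$, and the last statement follows from Lemma 3.1 ii). Theorem 2 is proved.

The estimates of Proposition 2 can be tested on one solution at a time. This leads to the following statement.

**Proposition 4.** *Let $\mathcal Q$ be a compact subset of $C^2(V)$, consisting of functions supported in $X$ for which $\Lambda_q$ is defined. Let $\Lambda$ be a complex linear operator on $H^{1/2}(bX)$. Suppose that for every $u$ there is $q\in\mathcal Q$ with $\Lambda u=\Lambda_qu$. Then $\Lambda=\Lambda_q$ for some $q\in\mathcal Q$.*

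*Proof:* By elliptic regularity, the operators $\Lambda_q-\Lambda_0$, $q\in\mathcal Q$, are uniformly bounded from $H^{1/2}$ to $H^{1/2}$. Hence $\Lambda-\Lambda_0$ is bounded in the same way, and $N_\Lambda$ is compact.

Take $t_0$ from Proposition 2 for the set $\mathcal Q$. Suppose that $h=g_fN_\Lambda h$. Then $h$ is harmonic, and $(h,\Lambda h)$ is realized by some $\psi$ for some $q\in\mathcal Q$. Proposition 1 i) gives $\psi=g_fq\psi$. So $\psi=0$, and therefore $h=0$. Thus $1-g_fN_\Lambda$ is invertible.

Apply Proposition 1 i) to the solution of (1.2). For every $(t,w,F,G)$ we obtain $q\in\mathcal Q$ such that
$$s_\Lambda(t,w)(F,G)=s_q(t,w)(F,G).\tag{4.2}$$
Here $s_\Lambda$ and $s_q$ are the data of $N_\Lambda$ and $q$.

The estimates of Proposition 2 are uniform on $\mathcal Q$. So the data of $N_\Lambda$ satisfy (S1), the estimate (2.2) for $b$, and
$$|c[F,G]|\le\mathrm{const}\Big(\mathbf 1_{z(X)}(w)\sup_X|FG|+t^{1/4}(1+|w|)^{-3/2}\|F\|_*\|G\|_*\Big).$$
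These estimates imply (S2) and (S3). By Theorem 2, $\Lambda=\Lambda_{\tilde q}$ for some $\tilde q\in L^2(X)$.

It remains to show that $\tilde q\in\mathcal Q$. Choose $t_n\to0$ such that $c(t_n,w)\to[\tilde q](w)$ for almost every $w$. For such a $w$, use (4.2) with $(F,G)=(1,0)$, then (2.2) and the compactness of $\mathcal Q$. We obtain $q_w\in\mathcal Q$ with
$$q_w=\tilde q\quad\text{on the whole fibre }Y_w.\tag{4.3}$$
This holds for every choice of $z$, because a change of $z$ multiplies all potentials by the same smooth positive function.

Let $x_1,\dots,x_m$ be points of $X$ at which $\tilde q$ is approximately continuous. Choose $z$ vanishing at all of them. Let $w\to0$ in (4.3) along a sequence for which the values of $\tilde q$ on the $m$ sheets converge to $\tilde q(x_j)$. By compactness, some $q\in\mathcal Q$ agrees with $\tilde q$ at $x_1,\dots,x_m$.

By the finite intersection property, some $q\in\mathcal Q$ agrees with $\tilde q$ at all points of approximate continuity, hence almost everywhere. Proposition 4 is proved.

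## §5. Determination of the surface and proof of the finiteness principle

Let $\Lambda$ and $\mathcal B$ be as in Theorem 1. The operator $\Lambda_{\mathcal C}:H^{1/2}\to H^{-1/2}$ depends continuously on $\mathcal C$. Hence $\Lambda$ extends boundedly to $H^{1/2}(\Gamma)$, and by compactness the hypothesis holds for any four real functions in $H^{1/2}(\Gamma)$. The hypothesis also shows that $\Lambda$ is symmetric, annihilates constants, preserves smoothness, and is coercive on $H^{1/2}(\Gamma)/\mathbb R$.

Let $\Omega$ be a disjoint union of closed discs $\Omega_j=\{|\zeta|\le1\}$, one for each component of $\Gamma$. Call $\mathcal B$ *capped* if on each closed surface $M=X\cup\Omega$ the pairs $(J,\sigma)$ extend smoothly by the standard structure and the value $\sigma=1$ on $\Omega$.

**Lemma 5.1.** *It suffices to prove Theorem 1 for capped families.*

*Proof:* We first normalize $J$ at the boundary. In collar coordinates $(\xi,y)$, $y\ge0$, the Cauchy–Riemann equation has the form $\phi_y=\tau\phi_\xi$ with $\operatorname{Im}\tau>0$. It has a unique formal solution $\phi=\xi+\sum_{k\ge1}\phi_k(\xi)y^k$. Borel's construction, with the same cutoffs for the whole compact family, gives smooth collar coordinates $\phi_J$ that depend continuously on $J$.

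For $J$ near $J_0$, the map $\phi_{J_0}^{-1}\circ\phi_J$ is close to the identity. It can therefore be cut off to a diffeomorphism of $X$ that fixes $\Gamma$ and depends continuously on $J$. Such diffeomorphisms preserve $\Lambda_{\mathcal C}$. After splitting $\mathcal B$ into finitely many compact pieces, we may thus assume that every $J$ is standard to infinite order on $\Gamma$. It then extends smoothly to $M$, with $\zeta=e^{-i(\xi+iy)}$.

Next we fix the Taylor series of $\sigma$ on $\Gamma$. By [SU], $\Lambda_{\mathcal C}$ is a classical pseudodifferential operator whose full symbol determines this series. On each circle put
$$u_*=\sum_{j\ge1}2^{-j}\cos(2^j\xi)\in H^{1/2}.$$
For smooth $\varphi$ we have $\widehat{\varphi u_*}(\pm2^j)=2^{-j-1}\hat\varphi(0)+O(4^{-j})$. So the wave front set of $u_*$ is all of $T^*\Gamma\setminus0$. Consequently a classical operator that maps $u_*$ to a smooth function has zero full symbol.

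Let $\mathcal B_1$ be the closure of the set of $\mathcal C\in\mathcal B$ for which $(\Lambda_{\mathcal C}-\Lambda)u_*$ is smooth. By the above, all its members have the same Taylor series of $\sigma$. Given smooth $u_1,\dots,u_4$, any conductor that agrees with $\Lambda$ on $u_1+u_*/n,u_2,u_3,u_4$ belongs to $\mathcal B_1$. Letting $n\to\infty$, we see that the hypothesis of Theorem 1 holds for $\mathcal B_1$.

Extend all these conductivities to $\Omega$ by one smooth positive function that equals 1 for $|\zeta|\le1/2$. Put $A=\{1/2\le|\zeta|\le1\}$ and $\Gamma'=\{|\zeta|=1/2\}$. The enlarged conductors $X\cup A$ form a capped family.

It remains to transfer $\Lambda$ to $\Gamma'$. For a voltage $u'$ on $\Gamma'$, the Lax–Milgram theorem gives a unique $U\in H^1(A)$ with $U|_{\Gamma'}=u'$ and
$$\int_A\sigma\nabla U\cdot\nabla\varphi+\langle\Lambda U,\varphi\rangle_\Gamma=0\qquad\text{whenever }\varphi|_{\Gamma'}=0.\tag{5.1}$$
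Let $\Lambda'u'$ be the current of $U$ on $\Gamma'$. If $\Lambda_{\mathcal C}$ agrees with $\Lambda$ on $U|_\Gamma$, the enlarged conductor agrees with $\Lambda'$ on $u'$. So $\Lambda'$ satisfies the hypothesis of Theorem 1 for the capped family.

Suppose that $\Lambda'$ is the mapping of the enlargement of $\mathcal C$. Unique continuation from $\Gamma'$ shows that $\Lambda=\Lambda_{\mathcal C}$ on all traces $U|_\Gamma$. These traces are dense. Indeed, if $\ell\in H^{-1/2}(\Gamma)$ annihilates them, solve (5.1) with $u'=0$ and right-hand side $\langle\ell,\varphi\rangle$. By symmetry this solution has zero Cauchy data on $\Gamma'$, so it vanishes and $\ell=0$. Hence $\Lambda=\Lambda_{\mathcal C}$. Lemma 5.1 is proved.

From now on $\mathcal B$ is capped. For distinct interior points $p,p'$ of $\Omega_1$, let $G$ be harmonic on $M\setminus\{p,p'\}$, with singularities $\log|\zeta-p'|$ and $-\log|\zeta-p|$. Put
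$$\theta^{\mathcal C}_{p,p'}=2\partial G,$$
where $\partial G$ now denotes the $(1,0)$-part of $dG$. This is a meromorphic differential with two simple poles, of residues $1$ at $p'$ and $-1$ at $p$. Its restriction to $\Omega$ depends continuously on $\mathcal C$ in $L^{3/2}$.

The idea of reading the complex structure from rapidly growing solutions occurs in [HS] and [CLT]. We need a version that uses a single voltage and does not assume that $\Lambda$ comes from a conductor.

**Proposition 5.** *There are real harmonic functions $u_n$ on the interior of $\Omega\setminus\{p\}$, defined by $\Lambda$ alone, with the following property. If $\mathcal C\in\mathcal B$ agrees with $\Lambda$ on $u_n|_\Gamma$, then*
$$\Big\|\frac1n\,\frac{\partial_\zeta^2u_n}{\partial_\zeta u_n}\,d\zeta-\theta^{\mathcal C}_{p,p'}\Big\|_{L^{3/2}(\Omega)}\le\frac{\mathrm{const}(\mathcal B)}n .\tag{5.2}$$

*Proof:* The form $\int_\Omega\nabla u\cdot\nabla u'+\langle\Lambda u,u'\rangle$ is coercive on $H^1(\Omega)/\mathbb R$. Consider a singular part
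$$\operatorname{Re}\sum_{k=1}^n\alpha_k(\zeta-p)^{-k}\quad\text{on }\Omega_1,$$
extended by zero to the other discs. It has zero total flux. So we can add to it a harmonic function in $H^1(\Omega)$, unique modulo constants, such that the sum $u$ satisfies $\partial_\nu u+\Lambda u=0$ on $\Gamma$. Here $\nu$ is the outer normal of $\Omega$.

There are $2n$ real parameters $\alpha_k$. Vanishing of $\partial_\zeta u$ to order $n-1$ at $p'$ imposes $2n-2$ real linear conditions. Let $u_n$ correspond to a nonzero solution.

If $\mathcal C$ agrees with $\Lambda$ on $u_n|_\Gamma$, then $u_n$ extends to a nonconstant solution of $d(\sigma\,{*du})=0$ on $M\setminus\{p\}$. In a holomorphic coordinate $\zeta$ it satisfies
$$2\sigma u_{\zeta\bar\zeta}=-\sigma_{\bar\zeta}u_\zeta-\sigma_\zeta\overline{u_\zeta}.$$
So $\omega=\partial u_n$ satisfies $\bar\partial\omega=\alpha\wedge\omega$, where the $(0,1)$-form $\alpha$ is bounded independently of $n$ and $\mathcal C$.

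By the Bers–Vekua similarity principle [V], locally $\omega=e^\phi\omega_0$ with $\omega_0$ meromorphic, $\phi$ continuous and $\bar\partial\phi=\alpha$. Thus $\omega$ has a divisor. Its degree is $2g-2$, where $g$ is the genus of $M$, and so
$$(\omega)=(n-1)p'-(n+1)p+E,\qquad E\ge0,\quad\deg E=2g .$$

Choose conformal metrics on $M$ that depend continuously on $\mathcal C$. The local factorization shows that $\Delta\log|\omega|$ is the sum of $2\pi(\omega)$, the Gauss curvature, and the divergence of a uniformly bounded vector field. Hence
$$\Delta\big(\tfrac1n\log|\omega|-G\big)=O(1/n)\quad\text{in }W^{-1,3/2}(M).$$
The elliptic estimate, which is uniform on $\mathcal B$, gives the same bound for the gradient in $L^{3/2}$. On $\Omega$ this is (5.2). Proposition 5 is proved.

**Lemma 5.2.** *Let $p_0,p_1,p_2$ be distinct interior points of $\Omega_1$. Let $M$ and $M'$ be closed Riemann surfaces containing $\Omega$, and let $\theta_k,\theta_k'$ be their differentials for the pair $(p_0,p_k)$, $k=1,2$. Suppose that $\theta_k=\theta_k'$ on $\Omega$ and $\theta_2(p_1)\ne0$. Then the identity of $\Omega$ extends to a biholomorphism $M\to M'$.*

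*Proof:* The meromorphic functions $r=\theta_1/\theta_2$ and $r'=\theta_1'/\theta_2'$ are nonconstant. Consider the compact curve $\{r(x)=r'(x')\}\subset M\times M'$. Let $W_j$ be the normalization of its irreducible component that contains the diagonal of $\Omega_j$. The projections $\pi:W_j\to M$ and $\pi':W_j\to M'$ are surjective, and $\pi^*\theta_k=\pi'^*\theta_k'$ by analytic continuation.

Let $\pi(e)=p_1$. Then $\pi^*\theta_1$ has positive residue at $e$, so $\pi'(e)=p_1$. The primitive $\int_{p_1}\theta_2$ is injective near $p_1$, and its two pullbacks agree near $e$. Therefore $\pi=\pi'$ near $e$.

So the only point of $W_j$ over $p_1$ is the one that corresponds to the diagonal branch, and $\pi$ is unramified there. Hence $\pi$ has degree one, and likewise $\pi'$. The biholomorphism $\pi'\circ\pi^{-1}$ is the identity on $\Omega_j$ and near $p_1$. The latter property shows that it does not depend on $j$. Lemma 5.2 is proved.

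*Proof of Theorem 1:* By Lemma 5.1 we may assume that $\mathcal B$ is capped.

Fix $p_0\neq p_2$, and let $u_n^{(2)}$ be the functions of Proposition 5 for $(p_0,p_2)$. On each of their traces, some member of $\mathcal B$ agrees with $\Lambda$. By (5.2) and compactness, a subsequence of the normalized logarithmic derivatives in (5.2) converges on $\Omega$ to a differential $\theta_2$ of the form $\theta^{\mathcal C}_{p_0,p_2}$.

Choose a third interior point $p_1$ of $\Omega_1$ with $\theta_2(p_1)\ne0$. Obtain $u_n^{(1)}$ and $\theta_1$ in the same way from $(p_0,p_1)$, passing to a further subsequence. Let $\mathcal B_0$ be the compact family of all $\mathcal C\in\mathcal B$ with
$$\theta^{\mathcal C}_{p_0,p_k}=\theta_k\quad\text{on }\Omega,\qquad k=1,2 .$$

Extend $\Lambda$ complex linearly, and let $u\in H^{1/2}(\Gamma,\mathbb C)$. By hypothesis there is $\mathcal C_n\in\mathcal B$ that agrees with $\Lambda$ on the four functions
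$$\operatorname{Re}u,\qquad\operatorname{Im}u,\qquad u_n^{(1)}|_\Gamma,\qquad u_n^{(2)}|_\Gamma .$$
A limit point $\mathcal C$ of this sequence satisfies $\Lambda_{\mathcal C}u=\Lambda u$. By (5.2) it belongs to $\mathcal B_0$.

Fix one member of $\mathcal B_0$, with surfaces $X_0\subset M_0$. By Lemma 5.2, each $\mathcal C\in\mathcal B_0$ has a unique biholomorphism $\Phi_{\mathcal C}:M_0\to(M,J)$ equal to the identity on $\Omega$.

These maps depend continuously on $\mathcal C$. Indeed, if $\mathcal C_n\to\mathcal C$, then the $\Phi_{\mathcal C_n}$ are quasiconformal for the limit structure, with dilatation tending to one, and they fix $\Omega$. By normality they converge uniformly to $\Phi_{\mathcal C}$. They converge in $C^\infty$ because they are holomorphic in isothermal charts, which can be chosen to converge in $C^\infty$.

Let $V$ be $M_0$ with the centres of the discs removed. In the notation of §1, the potentials
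$$q_{\mathcal C}=\frac{\partial\bar\partial\sqrt{\sigma\circ\Phi_{\mathcal C}}}{\sqrt{\sigma\circ\Phi_{\mathcal C}}},\qquad\mathcal C\in\mathcal B_0,$$
form a compact subset of $C^2(V)$ and are supported in $X_0$. Since $\sigma=1$ and $d\sigma=0$ on $\Gamma$, the substitution $\psi=\sqrt\sigma\,U$ gives $\Lambda_{q_{\mathcal C}}=\Lambda_{\mathcal C}$.

We have shown that every complex voltage $u$ satisfies $\Lambda u=\Lambda_{q_{\mathcal C}}u$ for some $\mathcal C\in\mathcal B_0$. By Proposition 4, $\Lambda=\Lambda_{\mathcal C}$ for one such $\mathcal C$. Theorem 1 is proved.
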